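\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}{\hfill$\Box$\bigskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Bounds on the Convexity Number of Planar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

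\maketitle

\begin{abstract}
The convexity number $\gamma(X)$ of a set $X \subset \R^2$ is the least number of convex sets whose union is $X$. A problem that goes back to Valentine (1957) is to bound it by the invisibility number $\omega(X)$, the largest number of points of $X$ no two of which see each other. In the first part of the paper we determine the order of the best possible bound. For closed sets we prove $\gamma \leq 21\omega^2$, which improves the bounds $\omega^6$ of Perles and Shelah (1990) and $18\omega^3$ of Matou\v{s}ek and Valtr (1999). For arbitrary sets with $\lambda$ one-point holes we prove $\gamma = O(\omega^3+\lambda\omega)$. Both bounds match constructions of Matou\v{s}ek and Valtr. We also show that the only causes of super-quadratic growth are the isolated points and the ordinary lines of $\R^2 \setminus X$, recently studied by Keller and Perles. In the second part we consider the chromatic number $\chi$ of the invisibility graph, for which a triply exponential bound on $\gamma$ was known. We prove that the largest possible value of $\gamma$ is $2^{2^{\Theta(\chi)}}$.
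\end{abstract}

\section{Introduction}

When is a set $X \subset \R^2$ a union of few convex sets? The most natural obstructions come from visibility. Two points of $X$ \emph{see each other} if the segment between them lies in $X$, and the \emph{invisibility graph} of $X$ joins the pairs of points that do not see each other. Its clique number $\omega(X)$ is called the \emph{invisibility number} of $X$, and its chromatic number is denoted by $\chi(X)$. If $\gamma(X)$ is the \emph{convexity number} of $X$, that is, the least number of convex sets whose union is $X$, then
\[
\omega(X) \leq \chi(X) \leq \gamma(X).
\]
The extent to which these inequalities can be reversed has been studied for almost seventy years, often under the name of decomposition theorems for $m$-convex sets (sets with $\omega<m$).

The classical case is that of closed sets. Valentine~\cite{Valentine57} showed that $\omega=2$ implies $\gamma \leq 3$, and Eggleston~\cite{Eggleston74} proved that $\gamma$ is finite for compact sets with finite $\omega$. Breen and Kay~\cite{BreenK76} obtained an exponential bound, Perles and Shelah~\cite{PerlesS90} reduced it to $\omega^6$, and Matou\v{s}ek and Valtr~\cite{MatousekV99} reduced it further to $18\omega^3$. In the other direction, a construction of Perles (see~\cite{BreenK76}) has $\gamma=\Omega(\omega^{3/2})$, and a construction in~\cite{MatousekV99} has $\gamma=\Omega(\omega^2)$.

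For sets that are not closed, $\omega$ alone does not suffice: a disc punctured at many points near its boundary can have $\omega=3$ and arbitrarily large $\gamma$. Let $\lambda(X)$ be the number of \emph{one-point holes} of $X$, i.e., of one-point path components of $\R^2 \setminus X$. Following work of Breen~\cite{Breen77}, Matou\v{s}ek and Valtr~\cite[Theorem~1.1(ii)]{MatousekV99} proved that $\gamma=O(\omega^4+\lambda\omega^2)$. For all $\omega \geq 3$ and $\lambda \geq 0$ they constructed sets with $\gamma=\Omega(\omega^3+\lambda\omega)$. Thus, in both settings, a gap of a factor $\omega$ has remained since 1999 (see the accounts in~\cite{CibulkaKKMRV17,KellerP26b}).

Matou\v{s}ek and Valtr also conjectured that $\gamma$ is bounded by a function of $\chi$ for all planar sets. Lawrence and Morris~\cite{LawrenceM09} confirmed this for complements of finite sets. Cibulka et al.~\cite[Theorem~2]{CibulkaKKMRV17} proved it in general, with the triply exponential bound $\gamma = O\bigl(2^{2^{2^{\chi}+2}}\chi^3\bigr)$.

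Recently, Keller and Perles~\cite{KellerP26a} investigated finite unions of convex sets from the side of the complement $S$. They showed that $S$ has a canonical finite cover by \emph{ordinary flats}, which are the flats that coincide with $S$ near some point of $S$, and they bounded the number of these flats in terms of the number of convex sets.

\medskip

In this paper we close both gaps of Matou\v{s}ek and Valtr and determine the type of growth of $\gamma$ in terms of $\chi$. For sets that are not closed, the ordinary flats of the complement turn out to be the appropriate parameters.

\paragraph{Closed sets.} Our first result shows that the quadratic lower bound is the truth.

\begin{theorem}\label{thm:closed}
Every closed set $X \subset \R^2$ with $\omega(X)=n<\infty$ is a union of at most $21n^2$ convex sets.
\end{theorem}

The proof covers the boundary of $X$ by $n$ concave and $n$ convex curves that do not leave $X$. Two curves of the same kind may cross arbitrarily often, but curves of opposite kinds cross at most twice. We construct overlapping convex sets that ignore all crossings of the first type, in such a way that each crossing of the second type costs only a constant number of new sets. By contrast, the proof of the cubic bound cuts $X$ into pseudotrapezoids and covers each of them separately.

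\paragraph{Arbitrary sets.} We use the planar case of a notion from~\cite{KellerP26a}.

\begin{definition}
A line $\ell$ is an \emph{ordinary line} of $S \subset \R^2$ if $S \cap U=\ell \cap U \neq \emptyset$ for some open set $U$. We write $\nu_1(S)$ for the number of ordinary lines of $S$, and $\nu_0(S)$ for the number of its isolated points.
\end{definition}

\begin{theorem}\label{thm:general}
Let $X \subset \R^2$ be a finite union of convex sets, let $S=\R^2 \setminus X$, and let $n=\omega(X)$. Then $\nu_1(S) \leq n^2$, and
\[
\gamma(X) \leq 71n^2+10n\,\nu_0(S)+n\,\nu_1(S).
\]
Consequently, every set $X \subset \R^2$ with $\omega(X)=n<\infty$ and $\lambda(X)=\lambda<\infty$ satisfies
\[
\gamma(X) \leq n^3+71n^2+10n\lambda.
\]
\end{theorem}

By the constructions of~\cite{MatousekV99} mentioned above, the last bound is sharp up to an absolute constant for all $n \geq 3$ and $\lambda \geq 0$. In particular, the term $n\,\nu_1(S)$ cannot be omitted from the first bound. The estimate $\nu_1(S) \leq n^2$ also has the right order, since by~\cite{KellerP26a} the complement of a union of $n$ convex sets can have $(\frac34+o(1))\binom{n}{2}$ ordinary lines.

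\paragraph{The chromatic number.} Here the correct growth is doubly exponential.

\begin{theorem}\label{thm:chromatic}
(a) If $X \subset \R^2$ and $\chi(X)=\chi<\infty$, then $\nu_0(\R^2 \setminus X) \leq 2^{8^{\chi}}$ and $\gamma(X)=O(\chi\, 2^{8^{\chi}})$.

(b) For every $m \geq 1$ there is a set $X \subset \R^2$ with $\chi(X) \leq 64m+2$ and $\gamma(X) \geq 2^{2^m-1}$.
\end{theorem}

Part (a) is a refinement of the argument of~\cite[Lemma~6]{CibulkaKKMRV17}. The main point is part (b). The set is a convex polygon with finitely many punctures, and the coloring oscillates infinitely often near the punctures. The phases of the oscillation let a point determine, for a line that passes through it, one coordinate in which the label of that line differs from its own label.

\medskip

From the earlier upper bounds we use only two finiteness statements: $\gamma(X)<\infty$ if $\omega(X)$ and $\lambda(X)$ are finite~\cite{MatousekV99}, and $\gamma(X)<\infty$ if $\chi(X)$ is finite~\cite{CibulkaKKMRV17}. Two of our tools have precedents elsewhere. Chain decompositions of the boundary were used for simple polygons by Browne et al.~\cite{BrowneKMP23}, and Claim~\ref{cl:thread} adapts the concave chains used in the study of levels in arrangements~\cite{AgarwalACS98,Dey98}. Our methods are planar, and they do not address the questions of~\cite{CibulkaKKMRV17} in dimensions 3 and 4.

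Section~\ref{sec:curves} constructs the curves that cover the boundary. Section~\ref{sec:omega} uses them to prove Theorems~\ref{thm:closed} and~\ref{thm:general}, and Section~\ref{sec:chi} contains the proof of Theorem~\ref{thm:chromatic}.

\section{Covering the boundary by concave and convex curves}\label{sec:curves}

In this section and the next one, $X=K_1 \cup \ldots \cup K_M$ is a finite union of non-empty convex sets, $S=\R^2 \setminus X$, and $n=\omega(X)$. The number $M$ does not enter any of the bounds. We write $\nu_0,\nu_1$ for $\nu_0(S),\nu_1(S)$. Both are finite by~\cite{KellerP26a}.

\subsection{Preliminaries}\label{subsec:prelim}

We identify a function with its graph. The abscissa of a point $p$ is $x(p)$, and the words `above' and `below' refer to points on the same vertical line. The one-sided derivatives of a function $f$ are $f'_-$ and $f'_+$.

\begin{observation}\label{obs:basic}
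(a) The intersection of $X$ with any line has at most $n$ components.

(b) A set $Y \subset X$ can be covered by $k$ convex subsets of $X$ if each of its finite subsets can.
\end{observation}

Part (a) holds because points in different components do not see each other. Part (b) follows from the compactness of $\{1,\ldots,k\}^Y$, since the convex hull of a set is the union of the convex hulls of its finite subsets.

\paragraph{Two reductions.} Intersecting $X$ with a closed disc does not increase $\omega$, $\nu_0$ or $\nu_1$, and if the disc is large then all ordinary lines stay ordinary. By Observation~\ref{obs:basic}(b), it is therefore enough to prove our bounds for bounded sets. Deleting an isolated point of $X$ lowers both $\omega$ and $\gamma$ by exactly one, and does not change $\nu_0$ or $\nu_1$. Both operations preserve closedness. Hence we assume from now on that \emph{$X$ is non-empty, bounded, and has no isolated points}.

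\begin{definition}\label{def:event}
Let $T$ be a concave function and $B$ a convex function, each defined on an interval. A number $x$ interior to both intervals is an \emph{event} of the pair $(T,B)$ if the sign of $B-T$, taken in $\{-,0,+\}$, is not constant in any neighborhood of $x$.
\end{definition}

The function $B-T$ is convex. Thus $\{B-T \leq 0\}$ is an interval, and in its interior $B-T$ is either always negative or always zero. This gives:

\begin{observation}\label{obs:event}
A pair $(T,B)$ has at most two events, and $T=B$ at each of them. If $T(x)=B(x)$ at an interior point $x$ that is not an event, then $T$ and $B$ coincide and are linear near $x$. If $T$ and $B$ have three common points, then all their common points lie on one line.
\end{observation}

\paragraph{Coordinates.} The boundary of a planar convex set contains segments of only countably many directions. We choose coordinates so that the boundary of no $K_i$ contains a vertical segment. Then
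\[
\cl K_i=\{(x,y): x \in J_i,\ l_i(x) \leq y \leq u_i(x)\},
\]
where $J_i$ is a compact interval, $l_i$ is convex, $u_i$ is concave, and $(x,y) \in \inter K_i$ whenever $l_i(x)<y<u_i(x)$. The interval $J_i$ is a single point only if $K_i$ is.

Let $Z \subset \R$ be the finite set that consists of the following numbers: the endpoints of the intervals $J_i$; the events of the pairs $(u_i,l_j)$; and, for each line $\ell$ that carries a common segment of some $u_i$ and $l_j$, the abscissas of the endpoints of the components of $X \cap \ell$.

\begin{claim}\label{cl:slit}
Let $p=(x,y) \in S$ with $x \notin Z$. Suppose that $\cl X$ has points above $p$ and points below $p$ arbitrarily close to $p$. Then $p$ is in the relative interior of a segment that lies in $S$ and is part of some $u_i$.
\end{claim}

\begin{proof}
For some $j$ we have $l_j(x) \leq y<u_j(x)$, and $p \notin K_j$ forces $l_j(x)=y$. Similarly, $u_i(x)=y$ for some $i$. Since $x \notin Z$, near $x$ both functions follow one line $\ell$, and $p$ is not an endpoint of a component of $X \cap \ell$. There are finitely many components, so a neighborhood of $p$ in $\ell$ lies in $S$.
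\end{proof}

Call $x \notin Z$ \emph{generic} if all the functions $u_i,l_i$ defined at $x$ are differentiable there, and any two of them that agree at $x$ have the same derivative at $x$. A zero of a function at which its derivative is non-zero is an isolated zero. Hence all but countably many numbers are generic.

A \emph{top} is the upper endpoint of a component of $X \cap \ell$, where $\ell$ is a vertical line with generic abscissa. It need not belong to $X$. Every top $p$ lies on some $u_i$, and the number $s(p)=u_i'(x(p))$ does not depend on the choice of $i$.

\subsection{Upper and lower curves}

\begin{claim}\label{cl:tops}
Among any $n+1$ tops there are two, $p$ and $q$, such that
\begin{equation}\label{eq:arrow}
x(p)<x(q), \qquad [p,q] \subset \cl X, \qquad s(p) \geq \slope [p,q] \geq s(q).
\end{equation}
\end{claim}

\begin{proof}
For each of the tops $p$, choose a sequence $p_k \to p$ in the component whose upper endpoint is $p$. For each $k$, two of the chosen points see each other. Passing to a subsequence, we get two tops $p,q$ with $[p_k,q_k] \subset X$ for all $k$. Then $[p,q] \subset \cl X$. Different components on one vertical line do not see each other, so we may assume $x(p)<x(q)$. By symmetry it remains to prove $s(p) \geq \slope[p,q]$. Suppose instead that $q$ is strictly above the line $\ell$ through $p$ with slope $s(p)$.

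\medskip \noindent \textbf{Case 1: $p$ lies on $u_i$ whenever $p \in \cl K_i$.} Every $\cl K_i$ that contains $p$ lies weakly below $\ell$. Hence so does the part of $\cl X$ near $p$. This contradicts $[p,q] \subset \cl X$.

\medskip \noindent \textbf{Case 2: $p$ belongs to some $\cl K_j$ and is strictly below $u_j$.} Then the points just above $p$ are in $X$. As $p$ is a top, $p \notin X$, and the points $p_k$ are strictly below $p$. By Claim~\ref{cl:slit}, a neighborhood of $p$ in $\ell$ lies in $S$. But for large $k$, the segment $[p_k,q_k] \subset X$ crosses $\ell$ at a point that tends to $p$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:curves}
There are at most $n$ concave functions, called \emph{upper curves}, and at most $n$ convex functions, called \emph{lower curves}, each defined on a bounded open interval, and a set $E \subset \R$ with $|E| \leq 4n+\nu_0$, such that:

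(a) All the curves lie in $\cl X$. The set $E$ contains the endpoints of their domains and the abscissas of the isolated points of $S$.

(b) Let $p \in \cl X$ with $x(p) \notin E$. If $q$ is strictly above $p$ and $[p,q]$ meets no upper curve, then $q \in \inter X$. The same holds if $q$ is strictly below $p$ and $[p,q]$ meets no lower curve.
\end{proposition}

\begin{proof}
We construct the upper curves. The lower curves are obtained in the same way after reflecting in the $x$-axis.

\medskip \noindent \textbf{Step 1: Finitely many tops.} Let $P$ be a finite set of tops. The transitive closure of the relation~\eqref{eq:arrow} on $P$ is a partial order, and by Claim~\ref{cl:tops} it has no antichain of size $n+1$. By Dilworth's theorem~\cite{Dilworth50}, $P$ is a union of $n$ chains. Insert points of $P$ into each chain until all consecutive pairs satisfy~\eqref{eq:arrow}. In this way $P$ is covered by $n$ concave polygonal paths that lie in $\cl X$. (A path may be a single point, and paths may be repeated.)

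\medskip \noindent \textbf{Step 2: All tops.} Let $P_1 \subset P_2 \subset \ldots$ be non-empty finite sets of tops whose union is dense in the set of all tops, and let $\pi_{k,1},\ldots,\pi_{k,n}$ be the paths that cover $P_k$. Fix a horizontal line strictly below $\cl X$, and let $R_{k,i}$ be the compact convex region between it and $\pi_{k,i}$. By Blaschke's selection theorem, we may assume that for each $i$ these regions converge to a compact convex set $R_i$. Let $[a_i,b_i]$ be the projection of $R_i$ to the $x$-axis. If $a_i<b_i$, let the upper curve $T_i$ be the upper boundary of $R_i$ over $(a_i,b_i)$. For $x \in (a_i,b_i)$ we have $\pi_{k,i}(x) \to T_i(x)$, so $T_i \subset \cl X$.

Let $E$ consist of the numbers $a_i,b_i$, their analogues for the lower curves, and the abscissas of the isolated points of $S$. Then (a) holds. A point of $\bigcup_k P_k$ lies on $\pi_{k,i}$ for a fixed $i$ and infinitely many $k$, so it lies on $T_i$ or has abscissa $a_i$ or $b_i$. The union of the upper curves and $E \times \R$ is closed. Hence it contains all the tops.

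\medskip \noindent \textbf{Step 3: Proof of (b).} Let $q$ be above $p$. Choose an open axis-parallel rectangle $W \supset [p,q]$ that meets neither an upper curve nor $E \times \R$. It contains no top, and therefore:
\begin{equation}\label{eq:up}
\mbox{if $r \in X \cap W$ has a generic abscissa, then all points of $W$ above $r$ are in $X$.}
\end{equation}
Since $X$ has no isolated points, $p \in \cl K_i$ for some $K_i$ that is not a single point. So $p$ is a limit of points of $X$ with generic abscissas, and~\eqref{eq:up} gives $[p,q] \subset \cl X$. Some $\cl K_j$ then contains a non-degenerate subsegment of $[p,q]$, and the midpoint of this subsegment is in $\inter K_j$. Applying~\eqref{eq:up} near this midpoint, we find an open neighborhood $U \subset W$ of $q$ in which every point with a generic abscissa belongs to $X$.

Thus $U \subset \cl X$, and $S \cap U$ contains no non-vertical segment. By Claim~\ref{cl:slit}, each point of $S \cap U$ has its abscissa in $Z$. It also lies on one of the functions $u_i,l_i$. So $S \cap U$ is finite and consists of isolated points of $S$. By the choice of $E$, it is empty.
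\end{proof}

A \emph{slab} is a component of $(\R \setminus E) \times \R$. Each curve either runs through the whole width of a given slab or misses it.

\begin{corollary}\label{cor:curves}
(a) A connected subset of a slab that meets no curve lies either in $\inter X$ or outside $\cl X$.

(b) Let $h$ be a concave function on an open interval $I$ disjoint from $E$. Suppose that $h$ lies in $\cl X$ and meets no lower curve. Then
\[
D(h)=\{(x,y): x \in I,\ y<h(x), \mbox{ and } y>B(x) \mbox{ for each lower curve $B$ that passes below $h$}\}
\]
is an open convex subset of $X$.
\end{corollary}

\begin{proof}
Let $p \in \cl X$ be a point of a slab that lies on no curve. Applying Proposition~\ref{prop:curves}(b) to a short step up and then to the step back, we get $p \in \inter X$. This proves (a). In (b), the set $D(h)$ is open and convex by its definition. It lies in $X$ by Proposition~\ref{prop:curves}(b), applied downwards from the points of $h$.
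\end{proof}

For a convex function $h$ that lies in $\cl X$ and meets no upper curve, we define the set $D(h)$ above $h$ symmetrically.

\section{Bounding the convexity number by the invisibility number}\label{sec:omega}

We fix the curves and the set $E$ of Proposition~\ref{prop:curves}, and write $e=|E|$. In Section~\ref{subsec:cells} we construct a family of $O(ne+n^2)$ convex sets that covers almost all of $X$. For closed sets little else is needed (Section~\ref{subsec:closed}). For general sets we must also cover the points that lie on the curves (Section~\ref{subsec:general}).

\subsection{Preliminaries}\label{subsec:cells}

If $x$ is an event of an upper curve $T$ and a lower curve $B$, we call $(x,T(x))$ an \emph{event point}. There are at most $2n^2$ event points. Observation~\ref{obs:event} gives the following.

\begin{observation}\label{obs:tie}
If $p$ lies on an upper curve and on a lower curve and is not an event point, then near $p$ all the curves through $p$ coincide with one segment.
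\end{observation}

\paragraph{Arcs.} Cut each upper curve $T$ at the abscissas in $E$ and at the events of the pairs $(T,B)$, where $B$ is a lower curve. The resulting open pieces are the \emph{upper arcs}. Pieces of different curves count as different arcs. \emph{Lower arcs} are defined symmetrically. The number of arcs of each kind is at most
\[
A=n(e-1)+2n^2.
\]
An arc is \emph{free} if it meets no curve of the opposite kind. If an arc meets such a curve, then it is contained in it. Hence, at a point of a slab that lies on no lower curve, every upper curve through the point passes along a free arc. For each free arc $\tau$, Corollary~\ref{cor:curves} supplies a convex set $D(\tau) \subset X$.

\paragraph{Gaps and cells.} A \emph{gap} is a non-empty open vertical segment in a slab that meets no curve, whose lower endpoint lies on an \emph{upper} curve and whose upper endpoint lies on a \emph{lower} curve. It is \emph{regular} if neither endpoint is an event point. There are at most $4n^2$ irregular gaps.

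A regular gap splits the curves of its slab into the family $\F$ of those that pass below it and the family $\G$ of those that pass above it. Let $f=\max \F$ and $g=\min \G$, pointwise. The set of all $x$ for which $f(x)<g(x)$ and $\{x\} \times (f(x),g(x))$ is a regular gap is open. Indeed, for such an $x$, the curves through $(x,f(x))$ are either all upper curves or, by Observation~\ref{obs:tie}, all coincide near $x$ with an upper curve. The situation for $g$ is symmetric. The union of these gaps over one component $I$ of this open set is called a \emph{cell}. Every regular gap lies in exactly one cell.

\begin{claim}\label{cl:cells}
There are at most $n(e-1)+5n^2$ cells.
\end{claim}

\begin{proof}
We classify the cells according to the left endpoint $x_0$ of $I$.

\medskip \noindent \textbf{Case 1: $x_0 \in E$.} Different gaps on one vertical line have their lower endpoints on different upper curves. So at most $n$ cells start at $x_0$. As $x_0 \neq \max E$, this case gives at most $n(e-1)$ cells.

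\medskip \noindent \textbf{Case 2: $x_0 \notin E$ and $f(x_0)<g(x_0)$.} By continuity, $\{x_0\} \times (f(x_0),g(x_0))$ is a gap, and it is irregular since $x_0 \notin I$. It determines $x_0$, $\F$ and $\G$, and hence the cell. This case gives at most $4n^2$ cells.

\medskip \noindent \textbf{Case 3: $x_0 \notin E$ and $f(x_0)=g(x_0)$.} Only finitely many cells start at a given $x_0$. Fix $x_1>x_0$ so close to $x_0$ that all of them extend beyond $x_1$, and that any two curves with different values at $x_0$ are in the same order at $x_1$. Assign to the cell an upper curve $T$ with $T(x_1)=f(x_1)$ and a lower curve $B$ with $B(x_1)=g(x_1)$. Then $T(x_0)=f(x_0)=g(x_0)=B(x_0)$, while $T<B$ on $I$. Thus $x_0$ is the largest zero of the convex function $B-T$. So the pair $(T,B)$ determines $x_0$, then $x_1$, then the gap of the cell at $x_1$, and finally the cell. This case gives at most $n^2$ cells.
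\end{proof}

By Corollary~\ref{cor:curves}(a), a cell $C$ lies either in $X$ or in $S$. If $C \subset X$, let $D(C)$ be the set of points with abscissa in $I$ that are strictly above all the \emph{lower} curves in $\F$ and strictly below all the \emph{upper} curves in $\G$. This set is convex and contains $C$, although $C$ itself may be far from convex. Moreover, $D(C) \subset X$, by Proposition~\ref{prop:curves}(b) applied upwards and downwards from the points of $C$.

Let $\D$ be the family of the sets $D(\tau)$ for all free arcs $\tau$ and the sets $D(C)$ for all cells $C \subset X$. Then
\begin{equation}\label{eq:D}
|\D| \leq 2A+n(e-1)+5n^2=3n(e-1)+9n^2.
\end{equation}

\begin{claim}\label{cl:cover}
Let $p$ be a point of a slab such that the points just above $p$ and just below $p$ belong to $X$. Suppose that $p$ does not lie on curves of both kinds. Then $p$ belongs to a member of $\D$, or to the closure of an irregular gap that is contained in $X$.
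\end{claim}

\begin{proof}
By symmetry we may assume that $p$ lies on no lower curve. Let $p^+$ be the lowest point of a curve strictly above $p$, and let $p^-$ be the highest point of a curve weakly below $p$. Both exist by Proposition~\ref{prop:curves}(b), since $X$ is bounded. The open segment $(p^-,p^+)$ meets no curve, so it lies in $X$.

If $p^+$ lies on no lower curve, then it lies on a free upper arc $\tau$, and $p \in D(\tau)$. If $p^-$ lies on no upper curve, then $p^- \neq p$, the point $p^-$ lies on a free lower arc $\tau$, and again $p \in D(\tau)$. Otherwise, $(p^-,p^+)$ is a gap. If it is regular, then it lies in a cell $C \subset X$, and $p \in D(C)$ because $p$ lies on no lower curve.
\end{proof}

\subsection{Closed sets}\label{subsec:closed}

\noindent \textbf{Theorem~\ref{thm:closed} -- restatement.}
Every closed set $X \subset \R^2$ with $\omega(X)=n<\infty$ is a union of at most $21n^2$ convex sets.

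\medskip

\begin{proof}
A closed set has no one-point holes, so $\gamma(X)<\infty$ by~\cite{MatousekV99} and the preceding discussion applies. We may take the sets $K_i$ to be closed. As $S$ is open, $\nu_0=0$ and $e \leq 4n$. By~\eqref{eq:D}, $|\D| \leq 21n^2-3n$. By Claim~\ref{cl:cover}, $\D$ covers $\inter X$ except for a subset of finitely many curves and vertical lines. Hence the closures of the members of $\D$, which are convex subsets of $X$, cover $\cl(\inter X)$.

It remains to cover $Y=X \setminus \cl(\inter X)$, which is a relatively open subset of $X$. Every point of $Y$ lies on a one-dimensional $K_i$, since $X$ has no isolated points. Extend each one-dimensional $K_i$ that meets $Y$ to a maximal segment in $X$. Two different maximal segments have at most one common point, so on each of them we can choose a point of $Y$ that lies on none of the others. Near the chosen point, $X$ coincides with the segment. Therefore this point sees only points of its own segment, and no two chosen points see each other. So $Y$ is covered by at most $n$ segments.
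\end{proof}

\subsection{Arbitrary sets}\label{subsec:general}

If $X$ is not closed, a single edge of a set $D(\tau)$ may meet $X$ in $n$ components, so covering each $X \cap \cl D(\tau)$ separately could cost an additional factor $n$. The next claim handles the boundary points at which this loss is hardest to avoid. A \emph{corner} of a concave function $h$ is a point of its graph at which $h'_->h'_+$.

\begin{claim}\label{cl:thread}
Let $c_1,\ldots,c_m$ be concave functions on bounded open intervals, and let $V$ be a finite set of points on their upper envelope. Suppose that each $v \in V$ lies on two functions $c_a,c_b$, $a \neq b$, with $(c_b)'_->(c_a)'_+$ at $x(v)$. Then there are at most $m$ concave functions on open intervals, each contained in $c_1 \cup \ldots \cup c_m$, such that every point of $V$ is a corner of one of them.
\end{claim}

\begin{proof}
Extend each $c_i$ to $\R$ by the value $-\infty$. Let $x_1<\ldots<x_r$ be the abscissas of the points of $V$, and let $a_t,b_t$ be the two indices given at $x_t$. Put $x_0=-\infty$, $x_{r+1}=\infty$, $b_0=a_1$ and $a_{r+1}=b_r$.

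For $0 \leq t \leq r$ we define $m-1$ \emph{pieces} on the interval between $x_t$ and $x_{t+1}$, each with an initial and a final index. For each $i \notin \{b_t,a_{t+1}\}$ we take the piece $c_i$, with both indices equal to $i$. If $b_t \neq a_{t+1}$, we also take the piece $\min(c_{b_t},c_{a_{t+1}})$, with initial index $a_{t+1}$ and final index $b_t$. Recall that $c_{b_t}$ attains the envelope at $x_t$, and $c_{a_{t+1}}$ attains it at $x_{t+1}$. So a piece with initial index $i$ and final index $j$ equals $c_i$ at $x_t$, equals $c_j$ at $x_{t+1}$, and is at most $\min(c_i,c_j)$ throughout.

At $x_t$, where $1 \leq t \leq r$, the final indices of the pieces on the left are all the indices except $a_t$. The initial indices of the pieces on the right are all the indices except $b_t$. Glue the pieces with equal indices, and glue the final index $b_t$ to the initial index $a_t$. This yields $m-1$ functions $\R \to [-\infty,\infty)$. Suppose that one of them, $h$, is finite at $x_t$ and passes there from index $j$ to index $i$. Then it is finite and continuous near $x_t$, and
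\[
h'_-(x_t) \geq (c_j)'_-(x_t) \geq (c_i)'_+(x_t) \geq h'_+(x_t).
\]
The middle inequality is strict when $(j,i)=(b_t,a_t)$. Hence each $h$ is concave on every component of the open set $\{h>-\infty\}$, and each point of $V$ is a corner of one of these restrictions.

It remains to count the components. The left endpoint of a component lies in some $[x_t,x_{t+1})$, and it is the left endpoint of the domain of a function $c_i$ that occurs in the corresponding piece. Each $c_i$ occurs in at most one piece over this interval. So the $m-1$ functions have at most $m$ components in total.
\end{proof}

\noindent \textbf{Theorem~\ref{thm:general} -- restatement.}
If $X \subset \R^2$ is a finite union of convex sets and $\omega(X)=n$, then $\nu_1 \leq n^2$ and $\gamma(X) \leq 71n^2+10n\nu_0+n\nu_1$. Consequently, $\gamma(X) \leq n^3+71n^2+10n\lambda$ for every planar set with $\omega(X)=n<\infty$ and $\lambda(X)=\lambda<\infty$.

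\medskip

\begin{proof}
The last assertion follows from the first two, since in its setting $\gamma(X)<\infty$ by~\cite{MatousekV99}, and every isolated point of $S$ is a one-point hole. We prove the first two assertions in six steps.

\medskip \noindent \textbf{Step 1: Ordinary lines.} Let $S \cap U=\ell \cap U \neq \emptyset$, where $U$ is open. The points of $\ell \cap U$ lie on the boundaries of the sets $K_i$, so $\ell$ is not vertical. By Proposition~\ref{prop:curves}(b), each point of $\ell \cap U$ with abscissa outside $E$ lies on an upper curve and on a lower curve. Hence some upper curve and some lower curve have three common points on $\ell$. By Observation~\ref{obs:event}, this pair determines $\ell$. Thus $\nu_1 \leq n^2$.

\medskip \noindent \textbf{Step 2: The first sets of the cover.} We take the members of $\D$, and also:
\begin{itemize}
\item the components of $X$ on the lines of $E \times \R$ and on the ordinary lines (at most $ne+n\nu_1$ sets);
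\item the event points that belong to $X$ (at most $2n^2$ sets);
\item the sets $X \cap \cl \sigma$, where $\sigma$ is an irregular gap contained in $X$ (at most $4n^2$ sets).
\end{itemize}
Let $p \in X$ be a point of a slab that is not an event point. Call $p$ a \emph{roof point} if the points just above it are outside $\cl X$, and a \emph{floor point} if the points just below it are outside $\cl X$. If $p$ is neither, then by Corollary~\ref{cor:curves}(a) the points just above and just below $p$ are in $X$. By Claim~\ref{cl:cover}, such a point is already covered, unless it lies on curves of both kinds.

\medskip \noindent \textbf{Step 3: Points on curves of both kinds.} Let $\Sigma$ be the set of all points in slabs that lie on curves of both kinds and are not event points. By Observation~\ref{obs:tie}, the components of $\Sigma$ are open segments, which we call \emph{seams}, and a curve that meets a seam contains it.

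We claim that every seam is an initial part of an arc that is not free. Let $T$ and $B$ be an upper and a lower curve that contain the seam, and let $z$ be its left endpoint. If $x(z) \in E$, then an arc of $T$ starts at $z$. Otherwise, $z$ is an event point of some pair $(T',B')$. Then $x(z)$ is an event of one of the pairs $(T',B)$, $(T,B)$, $(T,B')$, as otherwise we would have $T'=B=T=B'$ near $z$. So an arc of $T$ or of $B$ starts at $z$, as claimed. It follows that the number of seams and free arcs together is at most $2A$.

Add to the cover all the seams that are contained in $X$. Now let $p \in X$ be a point of a seam $\sigma \not\subset X$, and suppose that $p$ is neither a roof point nor a floor point. By Corollary~\ref{cor:curves}(a), applied along each side of $\sigma$, there is an open set $U \supset \sigma$ with $U \setminus \sigma \subset X$. The non-empty set $\sigma \cap S$ has finitely many components, and a slab contains no isolated point of $S$. So $\sigma \cap S$ contains a non-degenerate segment. Hence $\sigma$ lies on an ordinary line, and $p$ was covered in Step 2.

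Only roof points and floor points remain. By symmetry we consider roof points, and by Observation~\ref{obs:basic}(b) it suffices to cover finitely many of them.

\medskip \noindent \textbf{Step 4: Non-reflex roof points.} By Proposition~\ref{prop:curves}(b), a roof point $p$ lies on an upper curve. Let $f_p$ be the maximum of the upper curves through $p$, and let $s^-(p),s^+(p)$ be its left and right derivatives at $x(p)$. By Observation~\ref{obs:tie}, near $p$ no curve enters the region above $f_p$. So near $p$ this region is outside $\cl X$. Therefore a segment in $X$ that reaches $p$ from the left has slope at least $s^-(p)$, and a segment in $X$ that leaves $p$ to the right has slope at most $s^+(p)$. Call $p$ \emph{reflex} if $s^-(p)<s^+(p)$.

Let $P$ be a finite set of non-reflex roof points. Consider the transitive closure on $P$ of the relation `$x(p)<x(q)$ and $[p,q] \subset X$'. Two roof points on one vertical line do not see each other, so this order has no antichain of size $n+1$. By Dilworth's theorem, $P$ is covered by $n$ polygonal paths that lie in $X$, run from left to right, and have their vertices in $P$. By the slope inequalities, these paths are concave.

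Cut each path at the abscissas in $E$ and at its events with the lower curves. This gives at most $e-1+2n$ open parts. A part $h$ either lies on a lower curve, and is then a segment in $X$, or meets no lower curve, and then $h \cup D(h)$ is a convex subset of $X$. The cut points on $E \times \R$ are already covered. We cover the other cut points and the two endpoints of the path by at most $2n+2$ singletons. So the non-reflex roof points require at most $n(e+4n+1)$ new sets.

\medskip \noindent \textbf{Step 5: Reflex roof points.} By Observation~\ref{obs:tie}, a reflex roof point $p$ lies on no lower curve. So the upper curves pass through it along free arcs. Among these arcs choose $\tau,\rho$ with $\tau'_-=s^-(p)$ and $\rho'_+=s^+(p)$ at $x(p)$. By concavity, $\tau \neq \rho$ and
\[
\rho'_- \geq s^+(p)>s^-(p) \geq \tau'_+ \qquad \mbox{at } x(p).
\]

Put two free upper arcs in the same \emph{group} if they lie in the same slab and the same lower curves pass below them. All the arcs through $p$ are in one group. No arc $\tau^*$ of this group passes strictly above $p$, since otherwise $p \in D(\tau^*) \subset \inter X$. Thus $p$ lies on the upper envelope of its group.

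Apply Claim~\ref{cl:thread} to a group of $m$ arcs and a finite set $V$ of reflex roof points on them. Each of the resulting functions $h$ lies in $\cl X$ and meets no lower curve, so $D(h) \subset X$. List the points of $V$ that are corners of $h$ from left to right, and let $V_1,V_2$ be the sets of points in odd and in even places. Between any two points of $V_i$ there is a corner of $h$. So the open segment joining them is strictly below $h$, and hence lies in $D(h)$. It follows that $V_1 \cup D(h)$ and $V_2 \cup D(h)$ are convex subsets of $X$. Thus $2m$ sets suffice for this group, and $2A$ sets suffice for all reflex roof points.

\medskip \noindent \textbf{Step 6: The count.} We used at most $2A$ sets for free arcs and seams, $n(e-1)+5n^2$ sets for cells, $ne+n\nu_1+6n^2$ further sets in Step 2, and $2n(e+4n+1)+4A$ sets for roof and floor points. Since $A=n(e-1)+2n^2$ and $e \leq 4n+\nu_0$, the total is at most
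\[
10ne+31n^2+n\nu_1 \leq 71n^2+10n\nu_0+n\nu_1,
\]
as required.
\end{proof}

\section{Bounding the convexity number by the chromatic number}\label{sec:chi}

In this section a coloring of $X$ is \emph{proper} if any two points of the same color see each other. The line through $p$ and $q$ is denoted by $\ell(p,q)$.

\subsection{The upper bound}

\noindent \textbf{Theorem~\ref{thm:chromatic}(a) -- restatement.}
If $X \subset \R^2$ and $\chi(X)=\chi<\infty$, then $\nu_0(\R^2 \setminus X) \leq 2^{8^{\chi}}$ and $\gamma(X)=O(\chi\, 2^{8^{\chi}})$.

\medskip

\begin{proof}
By~\cite{CibulkaKKMRV17}, $\gamma(X)<\infty$. As $\omega(X) \leq \chi$, the second bound follows from the first by Theorem~\ref{thm:general}.

Fix a proper coloring with $\chi$ colors. Let $q_1,\ldots,q_L$ be isolated points of $\R^2 \setminus X$, with coordinates and numbering chosen so that $x(q_1)<\ldots<x(q_L)$. Let $\epsilon>0$ be small. For $i<j$ and $\sigma \in \{-1,0,1\}$, let $\ell_{ij}^{\sigma}=\ell(q_i,q_j+(0,\sigma\epsilon))$, and let $C_{ij}^{\sigma}$ be the set of colors that appear on $X \cap \ell_{ij}^{\sigma}$ to the left of $q_i$. None of these colors appears on the same line to the right of $q_i$. Put $C_{ij}=(C_{ij}^{-1},C_{ij}^{0},C_{ij}^{1})$.

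Given $i<j<k$, let $\sigma$ be the sign of $\slope[q_i,q_j]-\slope[q_j,q_k]$. If $\sigma \neq 0$, then $\ell_{ij}^{\sigma}$ and $\ell_{jk}^{\sigma}$ cross to the left of $q_j$, at a point that tends to $q_j$ as $\epsilon \to 0$. If $\sigma=0$, the two lines coincide and pass through $q_j$. In both cases, since $q_j$ is isolated, the lines share a point of $X$ with abscissa strictly between $x(q_i)$ and $x(q_j)$. Its color is in $C_{jk}^{\sigma} \setminus C_{ij}^{\sigma}$, so $C_{ij} \neq C_{jk}$.

Hence for $j<k$, the triple $C_{jk}$ belongs to $\{C_{ik}: i<k\}$ but not to $\{C_{ij}: i<j\}$. These $L$ sets of triples are therefore distinct. There are $8^{\chi}$ possible triples, so $L \leq 2^{8^{\chi}}$.
\end{proof}

\subsection{The construction}

\noindent \textbf{Theorem~\ref{thm:chromatic}(b) -- restatement.}
For every $m \geq 1$ there is a set $X \subset \R^2$ with $\chi(X) \leq 64m+2$ and $\gamma(X) \geq 2^{2^m-1}$.

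\medskip

\begin{proof}
Let $L=2^{2^m}$. Take a convex polygon $Q$ that has the origin in its interior, and whose vertices $q_0,\ldots,q_{L-1}$ have coordinates that are algebraically independent over $\mathbb{Q}$. For a small $\epsilon>0$, put
\[
X=(1+\epsilon)Q \setminus \{q_0,\ldots,q_{L-1}\}.
\]

\noindent \textbf{Step 1: The convexity number.} This is the standard argument for holes in convex position (see~\cite{KellerP26b,MatousekV99}). Let $\Delta$ be a triangle spanned by vertices of $Q$. The three closed angles of $\Delta$ cover $Q$, so one of them, say the angle at $q_j$, contains the origin. Then $q_j \in (1+\eta)\Delta$ for all small $\eta>0$. So for small $\eta$, no convex subset of $X$ contains three of the points $(1+\eta)q_j \in X$. Hence $\gamma(X) \geq L/2$.

\medskip \noindent \textbf{Step 2: Labels.} The numbers $0,\ldots,L-1$ have $2^m$ binary digits. Name the digit positions by the vectors in $\{0,1\}^m$. For $i \neq j$, let $w(i,j)=w(j,i) \in \{0,1\}^m$ be the most significant position in which $i$ and $j$ differ. If $i<j<k$, then $j$ has the digit 1 in position $w(i,j)$ and the digit 0 in position $w(j,k)$. So we can choose an index $t(i,j,k)=t(k,j,i) \in \{1,\ldots,m\}$ such that
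\begin{equation}\label{eq:label}
w(i,j)_t \neq w(j,k)_t \qquad \mbox{for } t=t(i,j,k).
\end{equation}

\noindent \textbf{Step 3: Phases.} Fix $j$. The numbers $\delta_{ijk}=\log \sin \angle q_iq_jq_k$, where $i<j<k$, are linearly independent over $\mathbb{Q}$. Indeed, an integer relation among them would give
\[
\prod_{i,k} (\sin^2 \angle q_iq_jq_k)^{z_{ik}}=1,
\]
with some $z_{ik} \neq 0$. The left side is a rational function of the coordinates with rational coefficients, so by algebraic independence it is identically 1. But it tends to 0 or $\infty$ as we approach a configuration of distinct points in which $q_i,q_j,q_k$ is the only collinear triple.

By Kronecker's theorem, the real multiples of the vector $(\delta_{ijk})_{i,k}$ are dense modulo 4. So for each $t \in \{1,\ldots,m\}$ there is $\theta_{j,t} \in \R$ such that for all $i<j<k$,
\begin{equation}\label{eq:kronecker}
\theta_{j,t}\,\delta_{ijk} \in
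\begin{cases}
(0,1)+4\Z & \mbox{if } t<t(i,j,k),\\
(2,3)+4\Z & \mbox{if } t \geq t(i,j,k).
\end{cases}
\end{equation}
Put $\theta_{j,0}=0$. For $r>0$, define $\phi_j(r) \in \Z_4^{m+1}$ by
\[
\phi_j(r)_t=\lfloor \theta_{j,t} \log r \rfloor \bmod 4, \qquad 0 \leq t \leq m,
\]
and put $\phi_j(0)=0$.

\medskip \noindent \textbf{Step 4: Caps and targets.} For each $j$, choose a line that meets $Q$ only at $q_j$. Let $H_j$ consist of the open side of this line that does not meet $Q$, together with one of the two open rays of the line that start at $q_j$. If $q_j$ lies strictly between two points, then exactly one of them is in $H_j$. The \emph{cap} $\Gamma_j=X \cap H_j$ shrinks to $q_j$ as $\epsilon \to 0$.

We say that $p \in \Gamma_j$ has \emph{target} $k \neq j$ if $q_j$ lies between $p$ and some point of $\Gamma_k$. For small $\epsilon$ the caps are disjoint, and each point has at most one target, since no three vertices are collinear.

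Let $p \in \Gamma_j$ have target $k$, and let $i \neq j,k$. The ratio $\dist(q_j,\ell(p,q_i))/|p-q_j|$ is the sine of the angle between the lines $\ell(p,q_i)$ and $\ell(p,q_j)$. As $\epsilon \to 0$, these lines tend to $\ell(q_j,q_i)$ and $\ell(q_j,q_k)$, uniformly in $p$. So the ratio tends uniformly to $\sin \angle q_iq_jq_k$. The conditions~\eqref{eq:kronecker} are open. Hence we can fix $\epsilon$ so small that whenever $i<j<k$ or $k<j<i$, for all such $p$ and all $0 \leq t \leq m$,
\begin{equation}\label{eq:phase}
\phi_j\bigl(\dist(q_j,\ell(p,q_i))\bigr)_t-\phi_j\bigl(|p-q_j|\bigr)_t \in \{2,3\} \quad \Longleftrightarrow \quad t \geq t(i,j,k).
\end{equation}

\noindent \textbf{Step 5: The coloring.} We use one color for all points outside the caps, and a second color for all points of the caps that have no target. For $p \in \Gamma_j$ with target $k$, put
\[
\alpha(p)=\phi_k\bigl(\dist(q_k,\ell(p,q_j))\bigr), \qquad \beta(p)=\phi_j\bigl(|p-q_j|\bigr).
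\]
Let $t$ be the least index with $\alpha(p)_t-\beta(p)_t \in \{2,3\}$, and let $t=m$ if there is no such index. Note that $t \geq 1$. Give $p$ the color
\[
\bigl(\sgn(k-j),\ t,\ \alpha(p)_{t-1},\ \alpha(p)_t,\ w(j,k)_t\bigr).
\]
In total we use at most $2+2 \cdot m \cdot 4 \cdot 4 \cdot 2=64m+2$ colors.

Suppose that $p',p \in X$ have the same color and do not see each other. Then some $q_i$ lies strictly between them, and we may assume that $p' \in \Gamma_i$ and $p \notin \Gamma_i$. As the colors agree, $p$ lies in a cap $\Gamma_j$, where $j \neq i$. So $p'$ has target $j$, and therefore $p$ also has a target, say $k$. The first entries of the two colors agree, so $i<j<k$ or $k<j<i$.

Since $\ell(p',q_i)=\ell(p,q_i)$, the difference in~\eqref{eq:phase} is a coordinate of $\alpha(p')-\beta(p)$. Let $t$ be the second entry of the common color. The vectors $\alpha(p')$ and $\alpha(p)$ agree in the coordinates $t-1$ and $t$. By the choice of $t$ for $p$, we have $\alpha(p)_{t-1}-\beta(p)_{t-1} \notin \{2,3\}$, and so~\eqref{eq:phase} gives $t-1<t(i,j,k)$. Moreover, either $\alpha(p)_t-\beta(p)_t \in \{2,3\}$ or $t=m$, and in both cases $t \geq t(i,j,k)$. Thus $t=t(i,j,k)$. By~\eqref{eq:label}, the last entries $w(i,j)_t$ and $w(j,k)_t$ of the two colors differ, a contradiction. Hence the coloring is proper.
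\end{proof}

\begin{thebibliography}{99}

\bibitem{AgarwalACS98}
P.~K. Agarwal, B.~Aronov, T.~M. Chan, and M.~Sharir.
\newblock On levels in arrangements of lines, segments, planes, and triangles.
\newblock {\em Discrete Comput. Geom.}, 19:315--331, 1998.

\bibitem{Breen77}
M.~Breen.
\newblock Decompositions for nonclosed planar $m$-convex sets.
\newblock {\em Pacific J. Math.}, 69(2):317--324, 1977.

\bibitem{BreenK76}
M.~Breen and D.~C. Kay.
\newblock General decomposition theorems for $m$-convex sets in the plane.
\newblock {\em Israel J. Math.}, 24:217--233, 1976.

\bibitem{BrowneKMP23}
R.~Browne, P.~N. Kasthurirangan, J.~S.~B. Mitchell, and V.~Polishchuk.
\newblock Constant-factor approximation algorithms for convex cover and hidden set in a simple polygon.
\newblock In {\em FOCS 2023}. IEEE, 2023.

\bibitem{CibulkaKKMRV17}
J.~Cibulka, M.~Korbel\'{a}\v{r}, J.~Kyn\v{c}l, V.~M\'{e}sz\'{a}ros, R.~Stola\v{r}, and P.~Valtr.
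\newblock On three measures of non-convexity.
\newblock {\em Israel J. Math.}, 218:331--369, 2017.

\bibitem{Dey98}
T.~K. Dey.
\newblock Improved bounds for planar $k$-sets and related problems.
\newblock {\em Discrete Comput. Geom.}, 19:373--382, 1998.

\bibitem{Dilworth50}
R.~P. Dilworth.
\newblock A decomposition theorem for partially ordered sets.
\newblock {\em Ann. of Math.}, 51:161--166, 1950.

\bibitem{Eggleston74}
H.~G. Eggleston.
\newblock A condition for a compact plane set to be a union of finitely many convex sets.
\newblock {\em Proc. Cambridge Philos. Soc.}, 76:61--66, 1974.

\bibitem{KellerP26a}
C.~Keller and M.~A. Perles.
\newblock Complements of finite unions of convex sets.
\newblock In {\em SoCG 2026}, volume 367 of {\em LIPIcs}, article 61, 2026. arXiv:2508.19413.

\bibitem{KellerP26b}
C.~Keller and M.~A. Perles.
\newblock On the largest convexity number of co-finite sets in the plane.
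\newblock arXiv:2601.00414, 2026.

\bibitem{LawrenceM09}
J.~Lawrence and W.~D. Morris~Jr.
\newblock Finite sets as complements of finite unions of convex sets.
\newblock {\em Discrete Comput. Geom.}, 42(2):206--218, 2009.

\bibitem{MatousekV99}
J.~Matou\v{s}ek and P.~Valtr.
\newblock On visibility and covering by convex sets.
\newblock {\em Israel J. Math.}, 113:341--379, 1999.

\bibitem{PerlesS90}
M.~A. Perles and S.~Shelah.
\newblock A closed $(n+1)$-convex set in $\R^2$ is a union of $n^6$ convex sets.
\newblock {\em Israel J. Math.}, 70:305--312, 1990.

\bibitem{Valentine57}
F.~A. Valentine.
\newblock A three point convexity property.
\newblock {\em Pacific J. Math.}, 7(2):1227--1235, 1957.

\end{thebibliography}

\end{document}
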